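\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\stan}{\mathscr S}
\newcommand{\cS}{\mathcal S}
\newcommand{\symS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfh}{\mathsf h}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}

\title[Length log-concavity for $\Mbar_{0,n}$]{The range of length log-concavity for the characteristic polynomial of $\Mbar_{0,n}$}
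\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee conjectured that the characteristic polynomial of the total cohomology of $\Mbar_{0,n}$ is log-concave, and that the same holds in each cohomological degree at all lengths greater than two. We disprove both statements. For infinitely many $n$, log-concavity fails at a length at least $(\log n)^{1/\rho-o(1)}$, where $\rho\approx1.48$ solves $\zeta(\rho)=2\zeta(\rho+1)$. Conversely, for all large $n$, the characteristic polynomial of the total cohomology is strictly log-concave at every length beyond a fixed power of $\log n$. Both results come from a relation between the characters of $H^*(\Mbar_{0,n})$ and ordered factorizations of integers. We also show that the proposed graded version of Huh's theorem fails for Hessenberg varieties.
\end{abstract}

\maketitle
\tableofcontents

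\section{Introduction}

In \cite{CKL3}, Choi, Kiem and Lee attached to each representation $V$ of the symmetric group $\symS_n$ its \emph{characteristic polynomial}
\[\stan_V(m)=\frac1{n!}\sum_{\sigma\in\symS_n}\mathrm{Tr}_V(\sigma)\,m^{\ell(\sigma)},\]
where the \emph{length} $\ell(\sigma)$ is the number of cycles of $\sigma$. By analogy with Huh's theorem on chromatic polynomials \cite{Huh}, they proposed that $\stan_V$ tends to be log-concave when $V$ comes from geometry. Their main example is the moduli space $\Mbar_{0,n}$ of stable pointed rational curves. We show that log-concavity fails for this space for arithmetic reasons, and we determine up to the exponent how far the failure extends.

\subsection{Length log-concavity}
Let $\cP^\ell_{n,k}$ and $\cQ^\ell_{n,k}$ be the coefficients of $m^\ell$ in the characteristic polynomials of $H^{2k}(\Mbar_{0,n})$ and $H^{2k}(\Mbar_{0,n+1})$. In the second case $\symS_n$ fixes the last marking. For the total cohomology, put
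\[\cP_n^\ell=\sum_k\cP_{n,k}^\ell\quad\text{and}\quad\cQ_n^\ell=\sum_k\cQ_{n,k}^\ell.\]
A sequence $(a_\ell)$ is \emph{log-concave at length $\ell$} if $a_\ell^2\ge a_{\ell-1}a_{\ell+1}$.

\begin{conjecture}[{\cite[Conjecture 5.14(1),(2)]{CKL3}}]\label{conj}\leavevmode
\begin{enumerate}
\item The sequences $(\cP_n^\ell)_\ell$ and $(\cQ_n^\ell)_\ell$ are log-concave.
\item For every $k$, the sequences $(\cP_{n,k}^\ell)_\ell$ and $(\cQ_{n,k}^\ell)_\ell$ are log-concave at every length $\ell>2$.
\end{enumerate}
\end{conjecture}

In \cite{CKL3} this was verified for $n\le72$, and (2) was proved for large $n$ when $k$ and $n-\ell$ are fixed. More is known about log-concavity in the degree $k$. The conjecture of Aluffi, Chen and Marcolli \cite{ACM} that the Poincar\'e polynomial of $\Mbar_{0,n}$ is real-rooted was proved by B\'erczi and Kiem \cite{BK}, and the Betti numbers are asymptotically normal \cite{CK}. These results concern only the length $\ell=n$.

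\subsection{Counterexamples and the range of log-concavity}
Let $\rho\approx1.479$ be the unique solution in $(1,\infty)$ of
\[\zeta(\rho)=2\zeta(\rho+1),\]
where $\zeta$ is the Riemann zeta function. Note that $2/3<1/\rho<0.7$. Our first result disproves both parts of Conjecture~\ref{conj}. It also shows that neither part can be repaired by excluding finitely many lengths.

\begin{theorem}[\S\ref{s:fail}]\label{thm:fail}
Let $0<\theta<1/\rho$. For infinitely many odd $n$ there is a degree $k$ such that each of the four sequences
\[(\cP_n^\ell)_\ell,\qquad(\cQ_n^\ell)_\ell,\qquad(\cP_{n,k}^\ell)_\ell,\qquad(\cQ_{n,k}^\ell)_\ell\]
fails to be log-concave at some length between $(\log n)^\theta$ and $\log n$.
\end{theorem}

Our second result proves part (1) outside a range of polylogarithmic size.

\begin{theorem}[\S\ref{s:lc}]\label{thm:lc}
There is a constant $C$ such that, for all sufficiently large $n$ and all $\ell$ with $(\log n)^C\le\ell<n$,
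\[(\cP_n^\ell)^2>\cP_n^{\ell-1}\cP_n^{\ell+1}\quad\text{and}\quad(\cQ_n^\ell)^2>\cQ_n^{\ell-1}\cQ_n^{\ell+1}.\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $\ell^*(n)$ be the largest length at which $(\cP_n^\ell)_\ell$ is not log-concave, or $1$ if there is none. Then
\[\frac1\rho\le\limsup_{n\to\infty}\frac{\log\ell^*(n)}{\log\log n}<\infty.\]
The same holds for $(\cQ_n^\ell)_\ell$.
\end{corollary}

We do not determine this limit superior or the smallest counterexample. We also do not treat parts (3) and (4) of \cite[Conjecture 5.14]{CKL3}, which concern log-concavity in the degree.

\subsection{Ordered factorizations}
Both theorems start from the formula
\begin{equation}\label{eq:kappa}
\cQ_N^1=\kappa(N):=\sum_{j\ge0}\ \sum_{\substack{r_1\cdots r_j=N\\ r_i\ge2}}w(r_1)\cdots w(r_j),\qquad w(r)=\frac{\varphi(r)}r,
\end{equation}
where $\varphi$ is Euler's function. More generally, $\cQ_n^\ell$ is comparable to the $\ell$-fold additive convolution of $\kappa$ (Proposition~\ref{p:compare}).

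An integer of size $n$ chosen with weight $\kappa$ is typically divisible by all primes up to about $(\log n)^{1/\rho}$. For primes near this bound, a short sum of such integers inherits the divisibility far more often than a longer sum does. This gives Theorem~\ref{thm:fail}. For Theorem~\ref{thm:lc}, we find one integer that divides almost every summand, and show that there is no further periodicity on its multiples. A local limit theorem then applies.

The function $\kappa$ is a weighted version of Kalm\'ar's function, whose maximal order involves an analogous scale \cite{KL,DHN}. Random ordered factorizations are studied in \cite{HJ}. The closest precedent for Theorem~\ref{thm:fail} is Starr's disproof of log-concavity for the D'Arcais polynomials \cite{Starr}, which exploits the divisors of $n$ at length two. The use of local limit theorems to prove log-concavity of high convolutions follows Odlyzko and Richmond \cite{OR}.

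\subsection{Other varieties}
Length log-concavity in each degree was also asked for products of varieties and for Hessenberg varieties in \cite[Questions 4.6(1) and 4.16]{CKL3}. We answer both questions negatively in \S\ref{s:other}.

\medskip

Cohomology has rational coefficients. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. For power series, $F\preceq G$ means that $G-F$ has nonnegative coefficients.

\section{Recursive formulas and positivity}\label{s:rec}

In this section, we recall the recursion for the representations and deduce the graded inequalities needed in \S\ref{s:fail}.

We regard symmetric functions as power series in the power sums $\sfp_i$ and a variable $t$. Let $\sfh_r$ be the complete symmetric function and $\circ$ the plethysm. Write $F^{[r]}=\sfp_r\circ F$ for the result of substituting $\sfp_i\mapsto\sfp_{ri}$ and $t\mapsto t^r$, and put
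\[\Exp(F)=\sum_{r\ge0}\sfh_r\circ F=\exp\sum_{r\ge1}\frac{F^{[r]}}r.\]
The generating series of the Frobenius characteristics are
\begin{align*}
P&=1+\sfh_1+\sfh_2+\sum_{n\ge3}\sum_k\ch H^{2k}(\Mbar_{0,n})t^k,\\
Q&=1+\sfh_1+\sum_{n\ge2}\sum_k\ch H^{2k}(\Mbar_{0,n+1})t^k.
\end{align*}

\begin{theorem}[{\cite{CKL1,CKL2}; see \cite[Theorems 5.1 and 5.10]{CKL3}}]
Define $y$, with no constant term, by
\begin{equation}\label{eq:y}
y=\sfp_1+\sum_{r\ge3}(t+\cdots+t^{r-2})\,\sfh_r\circ y,
\end{equation}
and let $W=1+t+t\sfp_1$. Then $Q=\Exp(y)$, and
\begin{align}
\Exp(ty)&=t^2Q+(1-t)W,\label{eq:exp}\\
(1+t)P&=WQ-\tfrac t2\big(Q^2-Q^{[2]}\big).\label{eq:PQ}
\end{align}
\end{theorem}

In particular $y\succeq0$. The substitution $\sfp_i\mapsto mq^i$ takes $P$ and $Q$ to the generating series $\cP$ and $\cQ$ of the characteristic polynomials. We keep the letter $y$ for its image, so that now $F^{[r]}=F(m,q^r,t^r)$. Put
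\[A=\log\cQ=\sum_{r\ge1}\frac{y^{[r]}}r=\sum_{\ell\ge1}A_\ell\,m^\ell\succeq0.\]
For $N\ge2$, the polynomial $[q^N]A_1=\sum_k\cQ_{N,k}^1t^k$ is palindromic of degree $N-2$, by Poincar\'e duality. By \eqref{eq:y},
\begin{equation}\label{eq:cycle}
[q^N]A_1\succeq\tfrac1N(1+t+\cdots+t^{N-2}).
\end{equation}
Let $A_1^{\odd}$ be the part of $A_1$ of odd degree in $q$.

\begin{proposition}\label{p:odd}
For odd $n\ge3$ and $\ell\ge1$, we have $0\le\cP_{n,k}^\ell\le\cQ_{n,k}^\ell$ and
\begin{align}
\cP_{n,k}^\ell&\ge\frac1{\ell!}\,[q^{n-1}t^k]\,A_1^{\ell-1},\label{eq:low1}\\
\cP_{n,k}^\ell&\ge\frac1{3\cdot\ell!}\,[q^nt^k]\,(A_1^{\odd})^{[3]}A_1^{\ell-1}.\label{eq:low2}
\end{align}
\end{proposition}

\begin{proof}
The derivation $\partial=\sum_{i\ \odd}\sfp_i\,\partial/\partial\sfp_i$ multiplies $\sfp_\lambda$ by the number of odd parts of $\lambda$. It sends $F^{[r]}$ to $(\partial F)^{[r]}$ for odd $r$, and to zero for even $r$. Let $H=\Exp(ty)\succeq1$. We compute $Q\,\partial H-tH\,\partial Q$ once from the exponentials and once from \eqref{eq:exp}, and find
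\[QH\sum_{r\ \odd}\frac{t^r-t}r(\partial y)^{[r]}=t(1-t)\big(\sfp_1Q-(W-tQ)\partial Q\big).\]
By \eqref{eq:PQ}, $(1+t)\partial P=t\sfp_1Q+(W-tQ)\partial Q$. Hence
\begin{equation}\label{eq:dP}
\partial P=\sfp_1Q+QH\sum_{r\ge3\ \odd}\frac{1+t^2+\cdots+t^{r-3}}r(\partial y)^{[r]}\succeq0.
\end{equation}
A partition of an odd integer into $\ell$ parts has between $1$ and $\ell$ odd parts. So $\cP_{n,k}^\ell\ge0$, and $\ell\,\cP_{n,k}^\ell$ is at least the corresponding coefficient in the image of $\partial P$. Since $\cQ\succeq\exp(mA_1)$, the first term of \eqref{eq:dP} gives \eqref{eq:low1}, and the terms with $3\mid r$ give \eqref{eq:low2}.

Finally, the part of \eqref{eq:PQ} of odd degree $n\ge3$ reads $(1+t)P_n=Q_n-\frac t2\sum_{i=2}^{n-2}Q_iQ_{n-i}$. This gives $\cP_{n,k}^\ell\le\cQ_{n,k}^\ell$.
\end{proof}

\section{Characteristic polynomial and ordered factorizations}\label{s:fact}

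In this section, we set $t=1$ and compare $\cQ_n^\ell$ with the convolutions of $\kappa$.

\subsection{The functional equation}
Put $u=mq$ and $E=\sum_{r\ge2}w(r)A^{[r]}$. Since $\sum_{d\mid r}\varphi(d)=r$, we have $A+E=\sum_{r\ge1}y^{[r]}$, and therefore $\sum_rr\,\sfh_r\circ y=(A+E)\cQ$. Thus \eqref{eq:y} becomes
\begin{equation}\label{eq:main}
(2-A-E)e^A=2+u,
\end{equation}
or equivalently
\begin{equation}\label{eq:pos}
A=u+Ee^A+\sum_{j\ge3}\frac{j-2}{j!}A^j.
\end{equation}
It follows that $E\preceq A$, and then that $B=A-E-u$ satisfies $0\preceq B\preceq\sum_{j\ge2}A^j$. Iterating $A=u+B+\sum_{r\ge2}w(r)A^{[r]}$ gives
\begin{equation}\label{eq:iter}
A=\sum_{R\ge1}\kappa(R)(u+B)^{[R]}.
\end{equation}
In particular $A_1=\sum_N\kappa(N)q^N$, which proves \eqref{eq:kappa}. Moreover,
\begin{equation}\label{eq:major}
A\preceq mA_1+\sum_{R\ge1}\kappa(R)\sum_{j\ge2}(A^{[R]})^j.
\end{equation}

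\subsection{A multiplicative random walk}
Factorizations can be concatenated, and a factorization of $N$ can be cut in at most $1+\log_2N$ places. Also $w(N)\ge1/(j+1)$ if $N$ has $j$ distinct prime factors. Hence
\begin{equation}\label{eq:elem}
\begin{gathered}
\kappa(R)\kappa(S)\le\kappa(RS),\qquad\kappa(N)\ge(1+\log_2N)^{-1},\\
\sum_{RS=N}\kappa(R)\kappa(S)\le(1+\log_2N)\,\kappa(N).
\end{gathered}
\end{equation}

Since $\sum_{r\ge1}w(r)r^{-s}=\zeta(s)/\zeta(s+1)$, the numbers $w(r)r^{-\rho}$ for $r\ge2$ form a probability distribution. The \emph{walk} starts at $1$ and is multiplied at each step by an independent $r$ with this distribution. It visits $N$ with probability $\kappa(N)N^{-\rho}$.

Define $\rho'\in(1,\rho)$ by $\sum_{r\ge3\ \odd}w(r)r^{-\rho'}=1$. The corresponding \emph{odd walk} visits an odd integer $N$ with probability $\kappa(N)N^{-\rho'}$.

\begin{lemma}\label{l:walk}
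There is a constant $K_1$ such that, for every $z\ge1$, each of the two walks visits $(z,K_1z]$ with probability at least $1/2$. Moreover, for $z\ge1$,
\[\sum_{z/2<N\le z}\frac{\kappa(N)}{N^\rho}\le1,\qquad\sum_{N\le z}\kappa(N)\asymp z^\rho,\qquad\sum_{N\le z,\ N\ \odd}\kappa(N)\asymp z^{\rho'}.\]
\end{lemma}

\begin{proof}
The walk visits $(z/2,z]$ at most once, which gives the upper bounds. It jumps over $(z,K_1z]$ with probability at most
\[C\sum_{N\le z}\kappa(N)N^{-\rho}(K_1z/N)^{1-\rho}\le CK_1^{1-\rho}.\]
For large $K_1$ this gives the first assertion and the lower bounds. The odd walk is treated in the same way.
\end{proof}

\subsection{Comparison with convolutions}
Let $\kappa^{*\ell}(n)=[q^n]A_1^\ell$.

\begin{proposition}\label{p:compare}
For $n\ge2$ and $\ell\ge1$,
\[\frac{\kappa^{*\ell}(n)}{\ell!}\le\cQ_n^\ell\le(C\log n)^{2\ell}\kappa^{*\ell}(n).\]
Moreover, $A_\ell(e^{-x})\le(Cx^{-\rho})^\ell$ for all $x>0$.
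\end{proposition}

\begin{proof}
The lower bound follows from $\cQ\succeq\exp(mA_1)$. For the upper bound, let $L=1+\log_2n$ and work modulo $q^{n+1}$. By \eqref{eq:iter} and \eqref{eq:elem},
\[A^{[R]}\preceq LA\quad\text{for every }R,\qquad\sum_R\kappa(R)A^{[R]}\preceq LA.\]
So \eqref{eq:major} gives $L^2A\preceq L^2mA_1+\sum_{j\ge2}(L^2A)^j$. Let $S(z)$ be the convergent power series with $S(0)=0$ and $S=z+\sum_{j\ge2}S^j$. Induction on the degree in $m$ gives $L^2A\preceq S(L^2mA_1)$. Exponentiating proves the upper bound.

For the last assertion, let $\alpha_\ell=\sup_{x>0}x^{\rho\ell}A_\ell(e^{-x})$. Lemma~\ref{l:walk} shows that $\alpha_1$ and $\sum_R\kappa(R)R^{-2\rho}$ are finite. By \eqref{eq:major}, the series $\alpha=\sum\alpha_\ell z^\ell$ satisfies $\alpha\preceq Cz+C\sum_{j\ge2}\alpha^j$. Hence $\alpha_\ell\le C^\ell$.
\end{proof}

\section{Failure of length log-concavity}\label{s:fail}

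In this section, we prove Theorem~\ref{thm:fail}. We show that, on average over the odd multiples of a suitable integer $d$, the coefficients grow too slowly between the lengths $\ell$ and $100\ell+1$.

Fix $0<\theta<\beta<1/\rho$ and a constant $K_0\ge1$, to be chosen at the end. Let $T$ be sufficiently large in terms of these. The constants $c$ and $C$ do not depend on $K_0$.

\subsection{A set of primes}
For $\tau>0$, let $\Pi_\tau=\prod_{r\ge2}r^{e_r}$, where the $e_r$ are independent Poisson variables with means $\tau w(r)r^{-\rho}$. We say that $r$ \emph{occurs} if $e_r>0$. The variable $\Pi_\tau$ is the position at time $\tau$ of the walk run at rate one. Hence
\begin{equation}\label{eq:poisson}
\kappa(N)=N^\rho\int_0^\infty\Prob(\Pi_\tau=N)\,d\tau.
\end{equation}
With $\gamma=\sum_rw(r)r^{-\rho}\log r$, we have for small real $\sigma$
\begin{equation}\label{eq:mgf}
\Ex\,\Pi_\tau^\sigma=\exp\big(\tau(\gamma\sigma+O(\sigma^2))\big).
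\end{equation}
Put
\[K=K_0\log T,\quad s=\lceil KT^\beta\rceil,\quad Y=\Big(\frac{2T}{\beta\log T}\Big)^{1/\rho},\quad I=[T-T^{0.9},T+T^{0.9}].\]
By the prime number theorem with its classical error term, the interval $[Y,Y+Y/\log^2Y]$ contains a set $\cS$ of $s$ primes. Let $d$ be their product.

Call an integer $r$ \emph{private to $p$} if $p$ is the only prime of $\cS$ dividing it. Call it \emph{shared} if at least two primes of $\cS$ divide it. The Euler factors of $\sum_{r\ge1}w(r)r^{-\rho}=2$ are $F_p=1+p^{-\rho}(1+O(1/p))$. So for $p\in\cS$,
\[\sum_{r\text{ private to }p}w(r)r^{-\rho}=2(F_p-1)\prod_{p'\in\cS}F_{p'}^{-1}=2Y^{-\rho}\big(1+O(\log^{-2}T)\big).\]
Therefore, uniformly for $\tau\in I$,
\begin{equation}\label{eq:miss}
\Prob(\text{no $r$ private to $p$ occurs in }\Pi_\tau)=(1+o(1))T^{-\beta}.
\end{equation}
These events are independent as $p$ runs over $\cS$.

\begin{lemma}\label{l:lower}
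There is $X$ with $|\log X-\gamma T|\le2T^{2/3}$ such that
\[\sum_{\substack{X<N\le2X\\2d\mid N}}\kappa(N)\ge X^\rho e^{-3K}\quad\text{and}\quad\sum_{\substack{X<N\le K_1X\\ d\mid N,\ N\ \odd}}\kappa(N)\ge\frac{X^{\rho'}}4.\]
\end{lemma}

\begin{proof}
Let $\tau\in[T,T+1]$. By \eqref{eq:miss}, $\Prob(d\mid\Pi_\tau)\ge e^{-(1+o(1))K}$. The probability that $\Pi_\tau$ is odd is at most $e^{-cT}$. By \eqref{eq:mgf}, the probability that $|\log\Pi_\tau-\gamma T|>T^{2/3}$ is at most $2e^{-cT^{1/3}}$. The remaining range is covered by fewer than $T\le e^K$ dyadic intervals. By \eqref{eq:poisson}, one of them satisfies the first inequality.

For small $c$, the odd walk is still below $X$ after $\lfloor cT\rfloor$ steps with probability $1-o(1)$. By then it has used every prime of $\cS$ as a step, except with probability at most $s\exp(-cTY^{-\rho'})=o(1)$. The second inequality now follows from Lemma~\ref{l:walk}.
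\end{proof}

\subsection{Divisibility of sums}
The next lemma shows that divisibility of a sum by $d$ costs a factor $e^{-cK}$ for each summand.

\begin{lemma}\label{l:upper}
Let $1\le j\le200T^\theta$ and $a\in\Z$. Let $N_1,\dots,N_j$ be independent, with $N_i$ distributed as $\Pi_{\tau_i}$ for some $\tau_i\in I$. Then
\[\Prob(N_1+\cdots+N_j\equiv a\bmod d)\le e^{-Kj/25}.\]
\end{lemma}

\begin{proof}
Let $U_i$ be the set of $p\in\cS$ for which no private factor occurs in $N_i$. Let $V_i$ be the set of $p\in\cS$ that divide a shared factor occurring in $N_i$. All these sets are independent, and $p\nmid N_i$ exactly when $p\in U_i\setminus V_i$. We have
\[\log\Ex\,2^{|V_i|}\le\tau_i\sum_{r\text{ shared}}r^{-\rho}2^{|\{p\in\cS:\,p\mid r\}|}\le CT(sY^{-\rho})^2=o(s).\]
By \eqref{eq:miss}, $\Prob(|\bigcup_iU_i|>s/4)\le2^s(2jT^{-\beta})^{s/4}$. So, except with probability at most $2^{-s/6}$, all the sets
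\[W_i=V_i\cup U_{i+1}\cup\cdots\cup U_j\]
have at most $s/2$ elements. Let $h=\lceil K/8\rceil$, and call $i$ \emph{rich} if $|U_i\setminus W_i|\ge h$.

Write $N_i=N_i'N_i''$, where $N_i''=\prod r^{e_r}$ is the contribution of the first $h$ primes $r$. Condition on all the other Poisson variables. For a rich $i$, let $d_i$ be a product of $h$ primes of $U_i\setminus W_i$. Then $N_i'$ is a unit modulo $d_i$, and $d_i$ divides $N_{i+1},\dots,N_j$. Thus the congruence forces $N_i''$ into a class modulo $d_i$ that is determined by $N_1'',\dots,N_{i-1}''$.

The squarefree products of the first $h$ primes are smaller than $Y^h\le d_i$, so they are distinct modulo $d_i$. Given the numbers $\lfloor e_r/2\rfloor$, at most one choice of the parities of the $e_r$ gives the prescribed class. The probability of that class is therefore at most
\[\prod_r\sum_{f\ge0}\max\{\Prob(e_r=2f),\Prob(e_r=2f+1)\}\le(2/3)^h.\]
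Indeed, the Poisson means tend to infinity uniformly, so each factor tends to $1/2$.

Put $z_i=0$ if $|W_i|>s/2$. Otherwise put $z_i=(2/3)^h$ if $i$ is rich and $z_i=1$ if not. We have shown that the congruence has probability at most $2^{-s/6}+\Ex(z_1\cdots z_j)$.

Now condition on $V_1,\dots,V_j$ and $U_{i+1},\dots,U_j$, which determine $z_{i+1},\dots,z_j$. If $|W_i|\le s/2$, then $|U_i\setminus W_i|$ is a sum of independent indicators with mean at least $0.49K$. By Chernoff's bound, the conditional expectation of $z_i$ is at most $e^{-K/8}+(2/3)^h\le e^{-K/20}$. Hence $\Ex(z_1\cdots z_j)\le e^{-Kj/20}$. Since $Kj=o(s)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}
Take $X$ from Lemma~\ref{l:lower}, and put
\[\ell=\lceil T^\theta\rceil,\qquad\ell'=100\ell+1,\qquad J=\lfloor\log X\rfloor.\]
Let $\mathcal N$ be the set of odd multiples of $d$ in $(X,TX]$. For $n\in\mathcal N$, call $k$ \emph{central} if $X/3\le k\le n-X/3$. We estimate the coefficients at the three lengths in turn.

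\smallskip\noindent\underline{Length $\ell$}.
In \eqref{eq:low2}, take from $A_1^{\odd}$ the terms $q^{N_0}$ in the second sum of Lemma~\ref{l:lower}. From the other factors, take the terms $q^{N_1},\dots,q^{N_{\ell-1}}$ in the first sum. Then $n=3N_0+N_1+\cdots+N_{\ell-1}$ lies in $\mathcal N$.

By palindromicity, at least a quarter of the weight has $t$-degree at least $N_1/2-1$ in the factor $q^{N_1}$ and at most $N_2/2-1$ in the factor $q^{N_2}$. The total degree is then central. Hence
\begin{equation}\label{eq:est1}
\sum_{n\in\mathcal N}\ \sum_{k\text{ central}}\cP_{n,k}^\ell\ge X^{\rho'+\rho(\ell-1)}T^{-C\ell}e^{-3K\ell}.
\end{equation}
An odd sum has an odd summand. So Proposition~\ref{p:compare} and Lemma~\ref{l:walk} give
\begin{equation}\label{eq:est2}
\cQ_n^\ell\le X^{\rho'+\rho(\ell-1)}T^{C\ell}\qquad(n\in\mathcal N).
\end{equation}

\smallskip\noindent\underline{Length $\ell'$}.
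For $N\le TX$ and $\sigma\le\rho$, we have $(N/TX)^\rho\le(N/TX)^\sigma$. Use this in \eqref{eq:poisson} with $\sigma=0$ on $I$, with $\sigma=T^{-0.15}$ to the left of $I$, and with $\sigma=-T^{-0.15}$ to its right. By \eqref{eq:mgf},
\[\kappa(N)\le(TX)^\rho\Big(\int_I\Prob(\Pi_\tau=N)\,d\tau+\varepsilon(N)\Big),\qquad\sum_N\varepsilon(N)\le e^{-T^{0.7}},\]
where $\varepsilon(N)\ge0$. In $\kappa^{*\ell'}(n)$, single out an odd summand and apply Lemma~\ref{l:upper} to the other $100\ell$. Since $K\ell=o(T^{0.7})$, the terms involving $\varepsilon$ are absorbed. Proposition~\ref{p:compare} gives
\begin{equation}\label{eq:est3}
\sum_{n\in\mathcal N}\cQ_n^{\ell'}\le X^{\rho'+\rho(\ell'-1)}T^{C\ell}e^{-4K\ell}.
\end{equation}

\smallskip\noindent\underline{Length $J$}.
Let $n\in\mathcal N$, let $k$ be central, and let $2\le i\le J$. In \eqref{eq:low1} at length $i$, take arbitrary terms $q^N$ with $N\le X/(10J)$ from $i-2$ of the factors. By \eqref{eq:cycle}, the last factor supplies the remaining powers of $q$ and $t$ with weight at least $1/n$. Thus $\cP_{n,k}^i\ge(cX/J)^{\rho(i-2)}/(i!\,n)>0$. Since $X\le n\le e^{2J}$, we obtain
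\begin{equation}\label{eq:est4}
\cP_{n,k}^J\ge X^{\rho'+\rho(J-1)}T^{-CJ}.
\end{equation}

\smallskip
Put $\eta=X^{\rho(\ell'-\ell)}T^{C\ell}e^{-K\ell}$. By \eqref{eq:est1} and \eqref{eq:est3}, there is $n\in\mathcal N$ with $\cQ_n^{\ell'}\le\eta\sum_{k\text{ central}}\cP_{n,k}^\ell$. There is then a central $k$ with $\cQ_{n,k}^{\ell'}\le\eta\cP_{n,k}^\ell$.

Let $(a_i)$ be any of the four sequences in the theorem. By Proposition~\ref{p:odd}, \eqref{eq:est2} and \eqref{eq:est4}, it is positive on $[\ell,J]$ and satisfies
\[\Big(\frac{a_{\ell'}}{a_\ell}\Big)^{1/(\ell'-\ell)}\le X^\rho T^{C-K_0/100},\qquad\Big(\frac{a_J}{a_\ell}\Big)^{1/(J-\ell)}\ge X^\rho T^{-C}.\]
If $(a_i)$ were log-concave at all lengths in $(\ell,J)$, the first geometric mean would be at least the second, because $\ell'<J$. This is impossible when $K_0>200C$.

So log-concavity fails at a length between $T^\theta$ and $\log n$. Since $\log n\asymp T$ and $\theta<1/\rho$ was arbitrary, the theorem follows.\qed

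\section{Log-concavity at large lengths}\label{s:lc}

In this section, we prove Theorem~\ref{thm:lc}. We set $t=1$ again. The notation of \S\ref{s:fail} is no longer in force.

For a sequence $p$, write $\Delta p(j)=p(j+1)-p(j)$. We will use the identity
\begin{equation}\label{eq:turan}
p(j)^2-p(j-1)p(j+1)=\Delta p(j-1)\,\Delta p(j)-p(j)\,\Delta^2p(j-1).
\end{equation}

\subsection{A composition formula}
Put
\[V=(1+u/2)e^E-1\succeq0\quad\text{and}\quad v_0=e/2-1.\]
Let $\omega(v)$ be the power series with $\omega(0)=2$ and $\omega e^{-\omega}=2e^{-2}(1+v)$. It is given by a branch of the Lambert function. It is holomorphic and nonzero on the unit disc slit along $[v_0,1)$. At $v_0$ it has a convergent Puiseux expansion $1+a(1-v/v_0)^{1/2}+\cdots$ with $a>0$.

By \eqref{eq:main}, $2-A-E=\omega(V)$. Together with \eqref{eq:PQ}, this gives
\begin{equation}\label{eq:comp}
\cQ=(2+u)f_Q(V),\qquad\cP=(2+u)^2f_P(V)+\tfrac14\cQ^{[2]},
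\end{equation}
where $f_Q=1/\omega$ and $f_P=1/(2\omega)-1/(4\omega^2)$. Note that $f_P'=1/(2\omega^2(1+v))$.

Let $f=\sum f_jv^j$ be $f_Q$ or $f_P$. Accordingly, let $a_n^\ell$ be $\cQ_n^\ell$ or $\cP_n^\ell$, and let $\gamma$ be $3/2$ or $5/2$. Singularity analysis \cite[Chapter VI]{FS} gives a constant $c_f>0$ with
\begin{equation}\label{eq:fj}
f_jv_0^j=c_fj^{-\gamma}\big(1+O(1/j)\big).
\end{equation}

\subsection{Lengths close to $n$}

\begin{proposition}\label{p:top}
There is $\varepsilon_0>0$ such that, for large $n$, the sequence $(a_n^\ell)_\ell$ is strictly log-concave at all lengths $(1-\varepsilon_0)n\le\ell<n$.
\end{proposition}

\begin{proof}
We use the variables $z=1/m$ and $u=mq$, so that $m^\ell q^N=z^{N-\ell}u^N$. Only terms with $\ell\le N$ occur in $A$, and $A(1,q)$ converges for small $q$ by Proposition~\ref{p:compare}. For $|z|\le1$, the series $A^{[r]}$ is dominated by $A(1,|z|^{r-1}|u|^r)$. So $V$ and $\cQ^{[2]}$ are holomorphic for $|u|\le2$ and small $z$, and
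\begin{equation}\label{eq:Vz}
V=\tfrac12u+\tfrac12zu^2(1+u/2)+O(z^2).
\end{equation}
Hence $V=v_0$ has a holomorphic root $u(z)$ with $u(0)=e-2$ and $u'(0)<0$. On $|u|\le3/2$ we have $1-V/v_0=(1-u/u(z))(1+O(z))$.

It follows that the series \eqref{eq:comp} continue to the region $|u|<3/2$, $|\arg(1-u/u(z))|<3\pi/4$. Singularity analysis applies there uniformly in $z$ \cite[Lemma IX.2]{FS}. On a fixed disc around $z=0$, it gives
\[F_n(z):=\sum_ja_n^{n-j}z^j=b(z)\,n^{-\gamma}u(z)^{-n}\big(1+O(1/n)\big),\]
with $b$ holomorphic and nonzero. Thus $F_n(z)=F_n(0)e^{ng_n(z)}$, where the $g_n$ converge uniformly to $g(z)=\log(u(0)/u(z))$. Here $g'(0)>0$.

If the proposition were false, strict log-concavity would fail at lengths $n-j$ along a sequence with $n\to\infty$ and $j/n\to0$. We may assume that $j$ is constant or tends to infinity. The first case is impossible, because $F_n(z/n)/F_n(0)$ tends to $e^{g'(0)z}$, whose coefficients are strictly log-concave.

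In the second case, choose $r\to0^+$ with $nrg_n'(r)=j$. Let $p$ be the probability distribution with generating function $F_n(rz)/F_n(r)$. Its characteristic function, centered at $j$, is
\[\exp\big(j(e^{\mathrm i\vartheta}-1-\mathrm i\vartheta)+o(j\vartheta^2)\big),\]
uniformly for $|\vartheta|\le\pi$. Fourier inversion and dominated convergence give
\[p(j)\sim(2\pi j)^{-1/2},\qquad\Delta^2p(j-1)\sim-p(j)/j,\]
and show that $\Delta p(j-1)$ and $\Delta p(j)$ are $o(1/j)$. So \eqref{eq:turan} is positive, a contradiction.
\end{proof}

\subsection{The critical curve}
For $x>0$, let $m(x)$ be the radius of convergence of $m\mapsto A(m,e^{-x})$. Fix $x_1\ge1$. From now on, constants may depend on $x_1$. By Lemma~\ref{l:walk}, the sum $Z(x)=\sum_N\kappa(N)e^{-Nx}$ is at most $Cx^{-\rho}$ for all $x$, and at least $cx^{-\rho}$ for $x\le x_1$.

\begin{lemma}\label{l:curve}
The function $m(x)$ is continuous. For $x\le x_1$,
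\[m(x)\asymp x^\rho,\qquad V(m(x),e^{-x})=v_0,\qquad V\big((1+c)m(x),e^{-3x/4}\big)\le C.\]
\end{lemma}

\begin{proof}
Suppose $A$ converges at a positive point. Then so does $E\preceq A$, and \eqref{eq:main} gives $A<2$ and $2e^{-2}(1+V)\le\max_\omega\omega e^{-\omega}$. That is, $V\le v_0$. Conversely, if $V\le v_0$, then $\cQ$ converges by \eqref{eq:comp} and \eqref{eq:fj}, and hence so does $A$.

Since $V\succeq mA_1/2$, we get $m(x)\le2v_0/Z(x)$. Proposition~\ref{p:compare} gives $m(x)\ge cx^\rho$ for all $x>0$. Hence there is a constant $R\ge2$ with $m(Rx)\ge2m(x)$ for $x\le x_1$. By H\"older's inequality, $\log m(x)$ is concave. So it is continuous, and $m(3x/2)>m':=(1+c)m(x)$.

It follows that $A(m',e^{-x'})$ converges for $x'\ge3x/2$. By Proposition~\ref{p:compare} and the bound $A<2$, it is at most $C(x/x')^\rho$ there. Summing over $x'=3rx/4$ with $r\ge2$ bounds $E$, and hence $V$, at $(m',e^{-3x/4})$. In particular $V$ is continuous near $(m(x),e^{-x})$. The criterion above then forces $V=v_0$ at that point.
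\end{proof}

For $x\le x_1$, put $m=m(x)$ and $X=x_1/x\ge1$. Define a random vector $\xi=(\xi_1,\xi_2)\in\Z_{\ge1}^2$ and a probability measure $\nu$ on $\Z_{\ge1}$ by
\[\Prob(\xi=(\ell,N))=\frac{V_N^\ell\,m^\ell e^{-Nx}}{v_0},\qquad\nu(N)=\frac{\kappa(N)e^{-Nx}}{Z(x)},\]
where $V_N^\ell$ are the coefficients of $V$. By Lemmas~\ref{l:curve} and~\ref{l:walk},
\begin{equation}\label{eq:xi}
\Ex\,e^{c(\xi_1+x\xi_2)}\le C,\qquad\Prob(\xi=(1,N))\ge c\,\nu(N),\qquad\nu\big((X,K_1X]\big)\ge c.
\end{equation}

\subsection{A common divisor}
We first reduce the divisibility of $\xi_2$ to a question about $\nu$.

\begin{lemma}\label{l:transfer}
For every integer $D\ge1$, we have $\Prob(D\nmid\xi_2)\le C\,\nu(\{N:D\nmid N\})$.
\end{lemma}

\begin{proof}
For $x'\ge x$, let $\chi(x')$ be the value of $A+E=2-\omega(V)$ at $(m,e^{-x'})$. It is decreasing and log-convex. Also $\chi(x)=1$ and $\chi(x')\le C(x/x')^\rho$. Hence $\chi(2x)\le1-c$ and
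\begin{equation}\label{eq:prod}
\prod_{i\ge1}\big(1-\chi(2^ix)\big)^{-1}\le C.
\end{equation}
For $F\succeq0$, let $F^*(R)$ be the sum of those terms of $F(m,e^{-Rx})$ whose $q$-degree $N$ satisfies $D\nmid RN$. Then $(FG)^*\le F^*G+FG^*$, with $F$ and $G$ evaluated at $(m,e^{-Rx})$. The derivative in $A$ of the right side of \eqref{eq:pos} is $1-(1-A-E)e^A$. So
\[A^*(R)\le\frac{u^*(R)+E^*(R)}{1-\chi(Rx)}\quad(R\ge2),\qquad E^*(R)=\sum_{r\ge2}w(r)A^*(rR).\]
Iterate these relations, starting from $E^*(1)$. After $i$ steps we have $R\ge2^i$, so \eqref{eq:prod} controls the denominators. The remainder is at most $C\sum_{R\ge2^i}\kappa(R)A(m,e^{-Rx})$, which tends to zero. Thus
\[V^*(1)\le C\big(u^*(1)+E^*(1)\big)\le Cm\sum_{D\nmid N}\kappa(N)e^{-Nx}.\]
Since $mZ(x)\le C$, the lemma follows.
\end{proof}

The next lemma is the main arithmetic input. Its proof uses paths between random factorizations, in the spirit of the canonical paths of \cite{JS}.

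\begin{lemma}\label{l:divisor}
There is a constant $C_1$ with the following property. If $L\ge\log X$ and $L$ is sufficiently large, then there is an integer $D\le K_1X$ with $\nu(\{N:D\nmid N\})\le L^{-40}$ and
\[G(\alpha):=\sum_{D\mid N}\nu(N)e^{-Nx}\|\alpha N\|^2\ge L^{-C_1}\quad\text{for}\quad\frac1{2K_1X}\le|\alpha|\le\frac1{2D}.\]
\end{lemma}

\begin{proof}
Put $\delta=L^{-40}$ and $H=L^{100}$. Choose a random word $(r_1,\dots,r_j)$ in the integers $r\ge2$ with probability $w(r_1)\cdots w(r_j)e^{-Nx}/Z(x)$, where $N$ is its product. Then $N$ has law $\nu$. A given word of weight $w_0$ and product $M$ is a prefix of the random word with probability
\begin{equation}\label{eq:prefix}
w_0Z(Mx)/Z(x)\le Cw_0M^{-\rho}.
\end{equation}
The same holds for suffixes.

Call a word \emph{tame} if all its letters are at most $H$ and $X/H\le N\le X\log H$. By \eqref{eq:prefix} and Lemma~\ref{l:walk}, the random word fails to be tame with probability at most $C(H^{-\rho}+H^{-1/2}+LH^{1-\rho})\le\delta/2$.

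\smallskip\noindent\underline{Step 1: a random path}.
Take two independent words conditioned to be tame, with products $N$ and $N'$. For $0\le i\le\log_2X$, let $s_i$ be the largest product of a suffix of the first word that is at most $X2^{-i}$. Let $p_i$ be the largest product of a prefix of the second word that is at most $2^i$. Tameness gives $s_i\ge X2^{-i}/H$ and $p_i\ge2^i/H$. Consider the sequence
\[N,\ p_0s_0,\ p_1s_1,\ \dots,\ N'.\]
It has $O(L)$ terms, all in $[X/H^2,X\log H]$. Consecutive terms have a ratio $a/b$ with positive integers $a,b\le H^2$. By \eqref{eq:prefix} and \eqref{eq:elem}, each term equals a given $M$ in this range with probability at most
\begin{equation}\label{eq:marginal}
CL\,\kappa(M)M^{-\rho}\le L^C\nu(M)e^{-Mx}.
\end{equation}

\smallskip\noindent\underline{Step 2: the choice of $D$}.
Let $\epsilon(D)$ be the probability that some term of the path is not divisible by $D$, and let $\eta=\delta/(4L)$. If $\epsilon(D)\le\delta$, then $D$ divides an integer in $(X,K_1X]$ by \eqref{eq:xi}. So there is a largest $D$ with
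\[\epsilon(D)\le\min(\delta,\ \eta\log_2D).\]
It satisfies $D\le K_1X$, and hence $\epsilon(D)\le\delta/2$. Therefore $\nu(\{N:D\nmid N\})\le\delta$.

\smallskip\noindent\underline{Step 3: the lower bound}.
Suppose that $G(\alpha)<L^{-C_1}$ for some $\alpha$ in the stated range, with $C_1$ large. By \eqref{eq:marginal} and Markov's inequality, the following event has probability at least $1-\epsilon(D)-\eta/2\ge1-\delta$:
\begin{equation}\label{eq:event}
D\mid M\ \text{ and }\ \|\alpha M\|<1/(2H^2)\ \text{ for every term $M$ of the path.}
\end{equation}
Let $\lfloor\cdot\rceil$ denote a nearest integer, and put $\lambda(M)=\lfloor\alpha M\rceil/M$. Suppose \eqref{eq:event} holds and $aM=bM'$ for consecutive terms. Then the integer $a\lfloor\alpha M\rceil-b\lfloor\alpha M'\rceil$ has absolute value less than one. So $\lambda$ is constant along the path.

The variables $\lambda(N)$ and $\lambda(N')$ are independent and identically distributed, and they agree with probability at least $1-\delta$. Hence some value $\lambda_0$ has probability at least $1-\delta$. Both differ from $\lambda_0$ with probability at most $\delta^2\le\eta/2$. Thus, with probability at least $1-\epsilon(D)-\eta$, the event \eqref{eq:event} holds with $\lambda=\lambda_0$ along the path.

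In that case the denominator of $\lambda_0$ divides every term. Its least common multiple $D'$ with $D$ therefore satisfies $\epsilon(D')\le\epsilon(D)+\eta$. By maximality $D'=D$, so $\lambda_0\in\frac1D\Z$. But \eqref{eq:event} and $N\ge X/H$ give $|\alpha-\lambda_0|<1/(2HX)$. This contradicts the range of $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}
The ratio $\Ex\xi_1/\Ex\xi_2$ is continuous in $x$. By \eqref{eq:xi}, it tends to $0$ as $x\to0$. As $x\to\infty$, we have $z=1/m(x)\to0$ and $u\le2v_0$, so the ratio tends to $1$ by \eqref{eq:Vz}. Fix $x_1\ge1$ at which it exceeds $1-\varepsilon_0$.

Let $L=\log n$ and $C_2=\max(80,C_1+2)$. By Proposition~\ref{p:top}, we may assume $L^{C_2}\le\ell\le(1-\varepsilon_0)n$. Choose $x\le x_1$ with $\Ex\xi_1/\Ex\xi_2=\ell/n$.

Write $\bar\xi=(\xi_1,x\xi_2)$ and $\mu=\Ex\bar\xi$. Both coordinates of $\mu$ are $\asymp1$. So $(\ell,xn)=j_0\mu$ with $j_0\asymp\ell$, and $X\le n$. Take $D$ from Lemma~\ref{l:divisor}. Call a copy of $\xi$ \emph{good} if $D\mid\xi_2$, and \emph{bad} otherwise. By Lemma~\ref{l:transfer}, it is bad with probability $\epsilon\le CL^{-40}$.

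Below, \emph{negligible} means $O(e^{-cL^2})$. The operator $\Delta$ acts on the length, and $a\in\{0,1,2\}$.

\smallskip\noindent\underline{Step 1: good summands}.
Let $\psi(\vartheta,\alpha)$ be the expectation of $e^{2\pi\mathrm i(\vartheta\xi_1+\alpha\xi_2)}$ given that $\xi$ is good. If the conditional law dominates a sum $\sum_\iota p_\iota(\delta_{v_\iota}+\delta_{v'_\iota})$ of pairs of point masses, then the triangle inequality gives
\[1-|\psi|\ge c\sum_\iota p_\iota\|(\vartheta,\alpha)\cdot(v_\iota-v'_\iota)\|^2.\]
We have $\nu(2N)\ge\frac12\nu(N)e^{-Nx}$ and $[m^2]V\succeq\frac12A_1(A_1-q)$. So, with $N$ and $N'$ running over the multiples of $D$, we may use the pairs
\begin{align*}
&(1,N),\ (1,2N)&&\text{with weights }c\,\nu(N)e^{-Nx},\\
&(1,2N'),\ (2,2N'+N)&&\text{with weights }c\,\nu(N)\nu(2N').
\end{align*}
These control $\|\alpha N\|$ and $\|\vartheta+\alpha N\|$. Hence $1-|\psi|\ge c(\|\vartheta\|^2+G(\alpha))$.

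For $|\vartheta|\le1/2$ and $|\alpha|\le1/(2K_1X)$, this and \eqref{eq:xi} give
\[|\psi(\vartheta,\alpha)|\le\exp\big(-c(\vartheta^2+\alpha^2/x^2)\big).\]
For the remaining $|\alpha|\le1/(2D)$, Lemma~\ref{l:divisor} gives $|\psi|\le1-cL^{-C_1}$. In particular, the conditional covariance matrix of $\bar\xi$ has eigenvalues $\asymp1$. Let $\phi$ be the centered Gaussian density with this covariance, and let $\mu'$ be the conditional mean.

Let $S_i'$ be a sum of $i\asymp\ell$ independent good copies of $\xi$. Apply Fourier inversion on $\Z\times D\Z$. The second range of $\alpha$ contributes a negligible amount. On the first, expand $\log\psi$ at the origin, using \eqref{eq:xi} to bound the third moments. Uniformly in $(\ell',n')\in\Z\times D\Z$, we obtain
\begin{equation}\label{eq:llt}
\Delta^a\Prob\big(S_i'=(\ell',n')\big)=\frac{Dx}{i^{1+a/2}}\Big(\partial_1^a\phi\Big(\frac{(\ell',xn')-i\mu'}{\sqrt i}\Big)+O(i^{-1/2})\Big).
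\end{equation}

\smallskip\noindent\underline{Step 2: bad summands}.
Let $S_j$ be a sum of $j$ independent copies of $\xi$, where
\begin{equation}\label{eq:window}
|j-j_0|\le L\sqrt\ell.
\end{equation}
Let $(\ell',n')=(\ell,n)+O(1)$. Let $\varpi_j$ be the probability that the second coordinate of $S_j$ is congruent to $n'$ modulo $D$. Every residue class contains some $N\le K_1X$. Conditioning on all summands but one and using \eqref{eq:elem} and \eqref{eq:xi}, we get $\varpi_j\ge n^{-C}$.

Let $\Theta\in\mathbb R^3$ be $(\bar\xi-\mu',1)$ if $\xi$ is bad, and zero otherwise. Then $\Ex\Theta=(\mu-\mu',\epsilon)$. By the Cauchy--Schwarz inequality, $\Ex|\Theta|^2e^{c|\Theta|}\le CL^{-20}$. Apply Chernoff's bound with parameter $L^{10}/\sqrt\ell$. It shows that, except with negligible probability, the sum of the $j$ copies of $\Theta$ is within $L^{-5}\sqrt\ell$ of its mean.

Condition on the positions and values of the bad summands, and apply \eqref{eq:llt} to the others. Up to a negligible error, this gives
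\begin{equation}\label{eq:llt2}
\Delta^a\Prob\big(S_j=(\ell',n')\big)=\frac{Dx\,\varpi_j}{j_0^{1+a/2}}\Big(\partial_1^a\phi\Big(\frac{(j_0-j)\mu}{\sqrt{j_0}}\Big)+O(L^{-5})\Big).
\end{equation}

We claim that $\varpi_j$ is constant on \eqref{eq:window} up to a factor $1+O(L^{-4})$. Indeed,
\[\varpi_j=\sum_b\binom jb\epsilon^b(1-\epsilon)^{j-b}\beta_b,\]
where $\beta_b$ is the probability that $b$ bad summands give the class of $n'$. The terms with $|b-\epsilon j_0|>2L^{-5}\sqrt\ell$ are negligible. Passing from $j$ to $j+1$ multiplies each other term by
\[1+\frac{b-\epsilon(j+1)}{j+1-b}=1+O(L^{-5}\ell^{-1/2}).\]
This proves the claim.

\smallskip\noindent\underline{Step 3: summation over $j$}.
The term of $f(V)$ of bidegree $(\ell',n')$, evaluated at $(m,e^{-x})$, is
\[p(\ell',n')=\sum_jf_jv_0^j\,\Prob\big(S_j=(\ell',n')\big).\]
Only $j\le\ell'$ contribute. Those outside \eqref{eq:window} contribute a negligible amount, by Chernoff's bound for the first coordinate. By \eqref{eq:fj} and \eqref{eq:llt2}, the rest is a Riemann sum, and
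\begin{equation}\label{eq:final}
\Delta^ap(\ell',n')=M_{n'}\,j_0^{-a/2}\big(h^{(a)}(0)+O(L^{-3})\big).
\end{equation}
Here $M_{n'}\ge n^{-C}$ does not depend on $\ell'$ or $a$, and
\[h(s)=\int_{\mathbb R}\phi\big((s,0)+\tau\mu\big)\,d\tau.\]
The function $h$ is a centered Gaussian, with $h(0)\asymp1$, $h'(0)=0$ and $-h''(0)\asymp1$.

The factors $2+u$ in \eqref{eq:comp} produce a positive combination of bounded shifts of $p$. The term $\cQ^{[2]}$ contributes at most $e^{-xn/2}\cQ(m,e^{-x})$, which is negligible. So the sequence $\ell'\mapsto a_n^{\ell'}m^{\ell'}e^{-xn}$ also satisfies \eqref{eq:final}, with another positive constant in place of $M_{n'}$. By \eqref{eq:turan}, $(a_n^\ell)^2>a_n^{\ell-1}a_n^{\ell+1}$ for large $n$.\qed

\section{Products and Hessenberg varieties}\label{s:other}

In this section, we answer \cite[Questions 4.6(1) and 4.16]{CKL3}. We write $h_n(m)=\binom{m+n-1}n$ for the characteristic polynomial of the trivial representation.

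\subsection{Products}
Let $X$ be a smooth cubic fourfold. Its even Betti numbers are $1,1,23,1,1$, and it has no odd cohomology. By the K\"unneth formula, the characteristic polynomial of the $\symS_3$-module $H^6(X^3)$ is
\[h_3(m)+23m^3+mh_2(m)=\tfrac{71}3m^3+m^2+\tfrac13m.\]
This is not log-concave.

\subsection{Hessenberg varieties}
For the total cohomology of a regular semisimple Hessenberg variety $X_h$, the characteristic polynomial is a chromatic polynomial up to signs, and so is log-concave \cite[\S4.3]{CKL3}. The graded version fails, even for connected $X_h$.

\begin{proposition}
Let $n=2a$. Define $h(j)=a$ for $j<a$, $h(a)=a+1$, and $h(j)=n$ for $j>a$. For large $a$, the characteristic polynomial of $H^2(X_h)$ is not log-concave.
\end{proposition}

\begin{proof}
For $a\ge3$, the presentation of $H^2(X_h)$ in \cite[Theorem 5.1]{AMS} gives $\ch H^2(X_h)=(n-3)\sfh_n+\sfh_{n-1}\sfh_1+\sfh_a^2$. So the characteristic polynomial is
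\[F(m)=(n-3)h_n(m)+mh_{n-1}(m)+h_a(m)^2.\]
At $m=2$, the three terms are asymptotic to $n^2$, $2n$ and $n^2/4$.

The polynomial $h_n(2z)/h_n(2)=\prod_{i=0}^{n-1}(2z+i)/(2+i)$ is the generating function of a sum of independent indicators, with mean $2\log n+O(1)$ and variance $O(\log n)$. By Chebyshev's inequality, the coefficients of $F(2z)$ have total mass $\asymp n^2$ in degrees $(2+o(1))\log n$, and again in degrees $(4+o(1))\log n$. They have mass $o(n^2)$ between $2.5\log n$ and $3.5\log n$. So $F(2z)$ is not unimodal, and $F$ is not log-concave.
\end{proof}

\end{document}
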